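\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hyp}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frt}{\mathfrak{t}}
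\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\sso}{\mathfrak{so}}

\begin{document}

\title[Classification of Flat Homogeneous Spaces]{Classification Theorems for Complete Flat Pseudo-Riemannian Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, for all fundamental groups and all signatures, the complete flat
pseudo-Riemannian homogeneous manifolds which retract affinely onto a compact
orbit. Every complete flat homogeneous manifold acquires this property after a
canonical stabilization. No stabilization is ever needed if and only if the
fundamental group has cyclic center, and these are also precisely the groups
for which constant displacement of the deck transformations implies
homogeneity. Finally, we list all complete flat homogeneous manifolds with
first Betti number $\leq 2$, and all those of Witt index $\leq 3$.
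\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The complete homogeneous pseudo-Riemannian manifolds of constant non-zero
curvature were classified by Joseph A. Wolf, see \cite{Wolf_buch}. The flat
case has resisted classification. Wolf \cite{Wolf_1} showed that the
fundamental group $\Gamma$ of a complete flat homogeneous manifold $M$ is
2-step nilpotent, and he studied the classification for abelian holonomy in
\cite{Wolf_2,Wolf_3}, where it leads to systems of quadratic equations.
Baues \cite{Baues} found examples with non-abelian $\Gamma$, described the
compact case, and asked for a structure theory covering all complete $M$.

Non-abelian linear holonomy first appeared in an example of dimension $14$ due
to Baues and Globke \cite{BG}. Globke \cite{G1} proved that this dimension is
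minimal, determined the fundamental groups in dimensions $\leq 6$, and realized
every finitely generated torsion-free 2-step nilpotent group as a fundamental
group. In \cite{G2} he showed that the orbits of the Malcev hull $G$ of
$\Gamma$ are affine subspaces, and took up the classification of the spaces
whose orbits are non-degenerate.

The present article gives classification theorems which hold in every signature
and do not require the holonomy to be abelian. A \emph{Clifford manifold} is a
complete flat pseudo-Riemannian manifold $M=\RR^n_s/\Gamma$ such that
$\langle\gamma x-x,\gamma x-x\rangle$ is independent of $x$ for every
$\gamma\in\Gamma$. Complete flat homogeneous manifolds are Clifford manifolds.
In chapter \ref{chp_prelim} we attach two invariants to a Clifford manifold.
One is the \emph{orbit form} $b$, the invariant symmetric form which the metric
induces on the Lie algebra $\frg$ of $G$. The other is the holonomy
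representation. It is an \emph{orthogonal module}, that is, an orthogonal
representation of $\frg$ by operators of square zero. All orthogonal modules
are obtained from freely chosen matrices (Remark \ref{rem_modules}).

We call $M$ \emph{split} if it admits an affine retraction onto the compact
submanifold $G.0/\Gamma$. In chapter \ref{chp_standard} we construct for every
invariant form $b$ an explicit pseudo-Euclidean space $Q_b$ with an affine
$\Gamma$-action, and prove:

\begin{thmA}
Let $\Gamma$ be a finitely generated torsion-free 2-step nilpotent group.
\begin{enumerate}
\item
The split Clifford manifolds with fundamental group $\Gamma$ are the manifolds
\[
M(b,E)=(Q_b\oplus E)/\Gamma,
\]
where $b$ is any invariant symmetric form on $\frg$ and $E$ is any orthogonal
module. All of them are homogeneous. Two of them are isometric if and only if
the forms $b$ and the isometry classes of the modules $E$ agree up to an
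automorphism of $\Gamma$.
\item
Every complete flat homogeneous manifold $M$ with fundamental group $\Gamma$ is
the base of a canonical flat affine bundle $M^+\to M$ of rank $2\rk\Gamma$
whose total space is split. Two manifolds have isometric $M^+$ if and only if
their orbit forms and holonomy representations agree up to an automorphism of
$\Gamma$.
\end{enumerate}
\end{thmA}

The manifold $M$ is itself split if its orbits are non-degenerate, so Theorem A
completes the classification begun in \cite{G2}. It is also split as soon as
its holonomy representation is large enough (Proposition \ref{prop_range}).
Moreover, we obtain complete isometry invariants for the wider class of
\emph{standard} manifolds (Theorem \ref{thm_invariants}).

In Riemannian geometry, the question whether constant displacement of the deck
transformations implies homogeneity is known as Wolf's Homogeneity Conjecture;
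see \cite{YZ} for recent counterexamples. In chapter \ref{chp_cyclic} we decide
its flat pseudo-Riemannian analogue for each fundamental group:

\begin{thmB}
For a finitely generated torsion-free 2-step nilpotent group $\Gamma$, the
following are equivalent:
\begin{enumerate}
\item
The center of $\Gamma$ is cyclic.
\item
Every Clifford manifold with fundamental group $\Gamma$ is homogeneous.
\item
Every complete flat homogeneous manifold with fundamental group $\Gamma$ is
one of the $M(b,E)$.
\end{enumerate}
\end{thmB}

For lattices in Heisenberg groups this gives a full classification in all
signatures (Theorem \ref{thm_heisenberg}). It explains the bound of \cite{G1}
as the sum $14=6+8$ of the dimensions of two orthogonal summands.

In chapter \ref{chp_small} we list all complete flat homogeneous manifolds with
first Betti number $b_1\leq 2$, and all those of Witt index $\leq 3$. The first
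list contains infinite families of non-standard manifolds, starting in
signature $(5,4)$. The second shows that none exist in smaller index.

These results stop short of a classification of all $M$ up to isometry. If the
center of $\Gamma$ is not cyclic, $b_1\geq 3$ and the Witt index is $\geq 4$,
then the non-standard manifolds are classified here only in the stable sense of
Theorem A (2).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{chp_prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All vector spaces are real and of finite dimension, and abelian groups count as
2-step nilpotent. Let $V=\RR^n_s$ be a pseudo-Euclidean space of signature
$(n-s,s)$. We use the following facts, see \cite[Theorem 2.4.17]{Wolf_buch} and
\cite[Proposition 7.2]{BG}:

\begin{thm}\label{thm_known}
A complete flat manifold $V/\Gamma$ is homogeneous if and only if the
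centralizer of $\Gamma$ in $\Iso(V)$ is transitive on $V$. A discrete subgroup
of $\Iso(V)$ with transitive centralizer acts freely and properly
discontinuously.
\end{thm}

The displacement function of $\gamma\in\Gamma$ is invariant under the
centralizer, so a homogeneous $V/\Gamma$ is a Clifford manifold. The next lemma
restates Wolf's structure results \cite{Wolf_1} for Clifford manifolds. Affine
maps are regarded as matrices of size $n+1$.

\begin{lem}\label{lem_wolf}
Let $V/\Gamma$ be a Clifford manifold, and let $\frg$ be the span of the
matrices $\gamma-1$, $\gamma\in\Gamma$. Then $\frg$ is closed under products,
the linear parts of its elements are skew, and
\[
XY=-YX,\qquad XYZ=0\qquad\text{for all }X,Y,Z\in\frg.
\]
The group $G=1+\frg$ contains $\Gamma$ as a lattice and acts freely on $V$.
\end{lem}
\begin{proof}
Let $\gamma x=x+Ax+a$. Constant displacement means that $\im A$ is totally
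isotropic and orthogonal to $a$. As $I+A$ is orthogonal, $A$ is skew, so $A^2=0$
and $Aa=0$. Hence $\gamma^{-1}=2-\gamma$. Applied to the product of $1+X$ and
$1+Y\in\Gamma$, this gives $XY=-YX$. The same product shows $XY\in\frg$. Now
$XY$ both commutes and anticommutes with $Z\in\frg$, so $XYZ=0$.

Thus $G=\exp\frg$ is a unipotent group. Since $\log\Gamma$ spans $\frg$, the
discrete group $\Gamma$ is cocompact in $G$ by \cite[Theorem 2.1]{ragh}. So $G$
acts properly, and its stabilizers are compact, hence trivial.
\end{proof}

From now on, $\Gamma$ is a finitely generated torsion-free 2-step nilpotent
group, $G$ is its real Malcev hull, and $\frg$ is the Lie algebra of $G$. The
product $XY=\frac12[X,Y]$ makes
\[
\cA=\RR 1\oplus\frg
\]
an associative algebra, with an involution given by $X^*=-X$ for $X\in\frg$. We
identify $G$ with $1+\frg$. Modules are left $\cA$-modules. A bilinear form on
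a module is \emph{invariant} if all $X\in\frg$ are skew for it. An
\emph{orthogonal module} is a module with a non-degenerate invariant symmetric
form, and isometries of modules are understood to be $\cA$-linear. The dual
$P^*$ of a module $P$ carries the action $(X\xi)(x)=-\xi(Xx)$. Let
$\Hyp(P)=P\oplus P^*$ denote the orthogonal module with the form
$\xi(y)+\eta(x)$.

\begin{remark}\label{rem_modules}
Choose a symmetric $r\times r$-matrix $\Phi(1)$ and a linear map
$\Phi:\frg\to\sso_r$. Then
\[
\langle a\otimes x,a'\otimes y\rangle=x^\top\Phi(a^*a')y
\]
is an invariant symmetric form on $\cA\otimes\RR^r$, and the quotient by its
radical is an orthogonal module. Every orthogonal module arises in this way:
take generators $e_1,\ldots,e_r$ and put $\Phi(a)_{ij}=\langle e_i,ae_j\rangle$.
\end{remark}

\begin{definition}
An \emph{action} is a pair $(V,v)$ of an orthogonal module $V$ and an injective
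$\cA$-linear map $v:\frg\to V$. The group $G$ acts on $V$ by the isometries
\[
(1+X).x=x+Xx+v(X).
\]
Two actions are \emph{equivalent} if there is a $G$-equivariant affine isometry
between them. An action is \emph{homogeneous} if its centralizer in $\Iso(V)$
is transitive.
\end{definition}

By Lemma \ref{lem_wolf}, every Clifford manifold with fundamental group $\Gamma$
comes from an action which is \emph{free}, that is,
\begin{equation}
v(X)\notin XV\qquad\text{for all }X\neq0.
\label{eq_free}
\end{equation}
By Theorem \ref{thm_known}, the isometry classes of complete flat homogeneous
manifolds with fundamental group $\Gamma$ are the $\Aut(\Gamma)$-orbits of
equivalence classes of homogeneous actions. So it suffices to classify actions.

Moving the origin to $p\in V$ replaces $v$ by
\[
v_p(X)=v(X)+Xp.
\]
The \emph{orbit form} $b(X,Y)=\langle v(X),v(Y)\rangle$ is an invariant form on
$\frg$. It does not depend on the origin, because
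$\langle Xp,Yp\rangle=-\langle p,(XY)p\rangle=0$ and
$\langle v(X),Yp\rangle+\langle Xp,v(Y)\rangle=-\langle v(YX+XY),p\rangle=0$.

\begin{lem}\label{lem_criterion}
An action is homogeneous if and only if for all $p,w\in V$ there is a skew
$\cA$-linear map $S:V\to V$ such that
\begin{equation}
Sv_p(X)=Xw\qquad\text{for all }X\in\frg.
\label{eq_criterion}
\end{equation}
\end{lem}
\begin{proof}
The conditions on $S$ say that $x\mapsto S(x-p)+w$ is a Killing field which
commutes with $\frg$. So they can be met for all $p,w$ if and only if all orbits
of the centralizer are open.
\end{proof}

We need Witt's cancellation theorem in the form proved by Quebbemann, Scharlau
and Schulte \cite{QSS}, see also \cite[Chapter 7, \S 10]{scharlau}:

\begin{thm}\label{thm_cancel}
Let $V,V',E$ be finite-dimensional orthogonal modules over a real associative
algebra with involution. If $V\oplus E$ and $V'\oplus E$ are isometric, then so
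are $V$ and $V'$.
\end{thm}

\begin{cor}\label{cor_cancel}
Let $(V,v)$, $(V',v')$ be actions and $E$ an orthogonal module. If an isometry
$V\oplus E\to V'\oplus E$ takes $v$ to $v'$, then so does an isometry $V\to V'$.
\end{cor}
\begin{proof}
Adjoin to $V$ an orthogonal unit vector $e$, and let $X_i$ be a basis of $\frg$.
Consider on $V\oplus\RR e$ the skew operators $X_i$ (with $X_ie=0$) and
$x\mapsto\langle x,e\rangle v(X_i)-\langle x,v(X_i)\rangle e$, and the orthogonal
projection onto $\RR e$. They define an orthogonal module over a free algebra
with involution. Do the same for $V'$, and let the new operators act as zero on
$E$. Theorem \ref{thm_cancel} gives an isometry
$V\oplus\RR e\to V'\oplus\RR e$ which commutes with all operators. After a change
of sign it fixes $e$. Then it takes $V$ to $V'$ and $v$ to $v'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
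\section{Standard and Split Manifolds}
\label{chp_standard}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For an action $(V,v)$ let $\frt=\{X\in\frg\mid XV=0\}$ be the ideal of pure
translations, and let $\frh=\frg/\frt$ be the linear holonomy algebra. We write
$\bar X$ for the class of $X$ in $\frh$. Note that $\frt\frg=0$, since
$v(XY)=Xv(Y)$ and $v$ is injective.

\begin{definition}
The action is \emph{standard} if there is an $\cA$-linear map $\pi:V\to\frh$
with $\pi v(X)=\bar X$. It is \emph{split} if there is an $\cA$-linear map
$\pi:V\to\frg$ with $\pi v(X)=X$.
\end{definition}

Split actions are standard. Both conditions are independent of the origin: we
have $\pi v_p(X)=\pi v(X)\,(1+\pi(p))$, so $x\mapsto\pi(x)(1-\pi(p))$ serves for
$v_p$.

If the action is split, then $v\pi$ is an equivariant affine retraction of $V$
onto the orbit $G.0=v(\frg)$. Conversely, an affine retraction of $V/\Gamma$ onto
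$G.0/\Gamma$ lifts to an equivariant projection $V\to v(\frg)$, which is
$\cA$-linear. So the definition agrees with the one in the introduction.

%%%
\subsection{Homogeneity and Complete Invariants}

\begin{prop}\label{prop_homogeneous}
Standard actions are homogeneous.
\end{prop}
\begin{proof}
It suffices to solve (\ref{eq_criterion}) for $p=0$. For $x\in V$ let
$\tilde x\in\frg$ be a representative of $\pi(x)$. Given $w\in V$, put
\[
\sigma(x,y)=\langle\tilde xw,y\rangle-\langle\tilde yw,x\rangle
+\langle v(\tilde x\tilde y),w\rangle.
\]
As $\frt V=0$ and $\frt\frg=0$, this is a well-defined skew form. Each of its
three terms is an invariant form: the first two because $\pi$ is $\cA$-linear,
the third because triple products in $\frg$ vanish. Hence
$\sigma(x,y)=\langle Sx,y\rangle$ for a skew $\cA$-linear $S$. Finally,
\[
\sigma(v(X),y)=\langle Xw,y\rangle+\langle w,v(\tilde yX)\rangle
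+\langle v(X\tilde y),w\rangle=\langle Xw,y\rangle,
\]
so $Sv(X)=Xw$.
\end{proof}

A standard action is determined by its orbit form, its holonomy representation
and its pure translations:

\begin{thm}\label{thm_invariants}
Two standard actions $(V,v)$ and $(V',v')$ are equivalent if and only if they
have the same orbit form and there is an isometry of modules $f:V\to V'$ with
$fv=v'$ on $\frt$.
\end{thm}
\begin{proof}
The condition is necessary, because $v_p=v$ on $\frt$. For the converse we may
assume $V=V'$ and $v=v'$ on $\frt$. Let $\pi,\pi':V\to\frh$ belong to $v,v'$. We
join $v$ to $v'$ by three Eichler transformations of $V\oplus\Hyp(\frh)$. Stars
denote adjoint maps.

The map
\[
\sigma_\pi(x,h,\xi)=\bigl(x-\pi^*\xi,\ h+\pi x-\tfrac12\pi\pi^*\xi,\ \xi\bigr)
\]
is $\cA$-linear and preserves the quadratic form $\langle x,x\rangle+2\xi(h)$.
It takes $(v(X),0,0)$ to $(v(X),\bar X,0)$. Define $\sigma_{\pi'}$ likewise.

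The formula $\delta(\bar X)=v'(X)-v(X)$ defines an $\cA$-linear map
$\delta:\frh\to V$. Equality of the orbit forms means
\begin{equation}
\langle v(X),\delta\bar Y\rangle+\langle\delta\bar X,v(Y)\rangle
+\langle\delta\bar X,\delta\bar Y\rangle=0.
\label{eq_delta}
\end{equation}
For $X\in\frt$ this gives $\delta^*v(X)=0$. So $\beta(\bar X)=\delta^*v(X)$
defines an $\cA$-linear map $\beta:\frh\to\frh^*$, and
$2\beta(h)(h)=-\langle\delta h,\delta h\rangle$ by (\ref{eq_delta}). Therefore
\[
\sigma(x,h,\xi)=(x+\delta h,\ h,\ \xi-\delta^*x+\beta h)
\]
is an isometry. It takes $(v(X),\bar X,0)$ to $(v'(X),\bar X,0)$. Now
$\sigma_{\pi'}^{-1}\sigma\sigma_\pi$ takes $v$ to $v'$, and Corollary
\ref{cor_cancel} applies.
\end{proof}

%%%
\subsection{The Normal Form}

Let $b$ be an invariant symmetric form on $\frg$. Among the submodules of $\frg$
on which $b$ is non-degenerate, fix one of maximal dimension and call it $\frm$.
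Then $\frg=\frm\oplus\frn$, where $\frn$ is the submodule orthogonal to $\frm$.
Extend the elements of $\frn^*$ by zero on $\frm$, and put
\begin{equation}
Q_b=\frg\oplus\frn^*,\qquad
\langle X+\xi,Y+\eta\rangle=b(X,Y)+\xi(Y)+\eta(X).
\label{eq_Qb}
\end{equation}
This is an orthogonal module. For every orthogonal module $E$, the inclusion of
$\frg$ makes $Q_b\oplus E$ a split action with orbit form $b$. For $b=0$ we get
$Q_0=\Hyp(\frg)$, which is the cotangent construction of \cite{Baues} used in
\cite[Section 5]{G1}.

\begin{thm}\label{thm_split}
Every split action with orbit form $b$ is equivalent to $Q_b\oplus E$ for an
orthogonal module $E$, which is unique up to isometry.
\end{thm}
\begin{proof}
Let $(V,v)$ be split. The submodule $v(\frm)$ is non-degenerate, and its
orthogonal complement $V_1$ contains $v(\frn)$. Restricting $v$ and $\pi$, and
projecting $\frg$ to $\frn$, we get $\cA$-linear maps
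\[
v:\frn\to V_1,\qquad\pi:V_1\to\frn,\qquad\pi v=\id.
\]
Regard $b=v^*v$ as a map $\frn\to\frn^*$, and put $c=\pi\pi^*:\frn^*\to\frn$.
Both maps are symmetric and $\cA$-linear.

We claim that $cb$ is nilpotent. Let $\frn=\frn'\oplus\frn''$ be its Fitting
decomposition, with $cb$ invertible on $\frn'$ and nilpotent on $\frn''$. The
summands are submodules. They are orthogonal, because $cb$ is self-adjoint for
$b$. If $X\in\frn'$ is orthogonal to $\frn'$, then $bX=0$, so $cbX=0$ and $X=0$.
Hence $b$ is non-degenerate on $\frm\oplus\frn'$, and $\frn'=0$ by the choice of
$\frm$.

So $bc$ is nilpotent as well, and we can substitute $t=bc$ in the power series
\[
y=(1-t)^{-1/2},\qquad f=(1-y)/t.
\]
These series satisfy $y+tf=1$ and $y^2+2fy+tf^2=0$. For the second identity,
note that $t$ times its left side is $1-(1-t)y^2$. Define
\[
j=\pi^*y+vcf:\frn^*\to V_1.
\]
Using $\pi v=\id$, $y^*c=cy$ and $(cf)^*=cf$, we find
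\[
v^*j=y+tf=\id,\qquad j^*j=c\,(y^2+2fy+tf^2)=0.
\]
This means that the $\cA$-linear map $X+\xi\mapsto v(X)+j(\xi)$ from $Q_b$ to $V$
preserves the forms. So it is injective with non-degenerate image, and we let
$E$ be the orthogonal complement of the image. Uniqueness follows from Theorem
\ref{thm_cancel}.
\end{proof}

By comparing dimensions we see that another choice of $\frm$ gives an equivalent
$Q_b$. So automorphisms of $\Gamma$ act on the pairs $(b,E)$ in the obvious way,
and part (1) of Theorem A follows from Theorem \ref{thm_split} and Proposition
\ref{prop_homogeneous}.

\begin{cor}\label{cor_nondeg}
The complete flat homogeneous manifolds with non-degenerate orbit form $b$ are
the flat vector bundles $(\frg\oplus E)/\Gamma$ over the compact manifolds
$(G/\Gamma,b)$, where $E$ is an arbitrary orthogonal module.
\end{cor}
\begin{proof}
The orthogonal projection onto $v(\frg)$ splits the action, and $Q_b=\frg$.
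\end{proof}

\begin{remark}
The module $E=\Hyp(\cA)$ is faithful, and there are non-abelian $\frg$ with
non-degenerate $b$, see \cite{Baues}. So the statement in \cite{G2} that
non-degenerate orbits force abelian linear holonomy is valid for the compact
orbit $G/\Gamma$, but not for $M$.
\end{remark}

%%%
\subsection{Stabilization}

For an action $(V,v)$ put
\[
V^+=V\oplus Q_0,\qquad v^+(X)=(v(X),X).
\]
If $M=V/\Gamma$ is a Clifford manifold, then $M^+=V^+/\Gamma$ is a flat affine
bundle over $M$ with fiber $Q_0$.

\begin{proof}[Proof of Theorem A (2)]
The projection onto $\frg\subset Q_0$ splits $v^+$, and $v^+$ has the same orbit
form $b$ as $v$. So $V^+$ is equivalent to some $Q_b\oplus E$. As
$V\oplus Q_0$ is isometric to $Q_b\oplus E$, Theorem \ref{thm_cancel} shows that
for given $b$ the isometry classes of $V$ and $E$ determine each other. Now apply
part (1).
\end{proof}

For large holonomy representations the stabilization is unnecessary:

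\begin{prop}\label{prop_range}
If a homogeneous action $(V,v)$ has the module $\cA$ as a direct summand of $V$,
then it is split.
\end{prop}
\begin{proof}
Choose an $\cA$-linear map $q:V\to\cA$ and $w\in V$ with $q(w)=1$. Let
$\varepsilon:\cA\to\RR$ be the homomorphism with kernel $\frg$. Consider the pairs
$(\pi,a)$ of an $\cA$-linear map $\pi:V\to\cA$ and an element $a\in\cA$ with
$\pi v(X)=Xa$ for all $X$. The affine functions
\[
x\mapsto\varepsilon(a+\pi(x))
\]
given by these pairs form a vector space. They have no common zero: for $p\in V$
take $S$ as in (\ref{eq_criterion}), $\pi=qS$ and $a=1-\pi(p)$. Hence the constant
function $1$ is among them. For the corresponding pair, $\pi(V)\subset\frg$ and
$a$ is invertible. So $x\mapsto\pi(x)a^{-1}$ splits the action.
\end{proof}

\begin{cor}\label{cor_bundles}
An action $(V,v)$ is split if and only if $(V\oplus E,v)$ is homogeneous for every
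orthogonal module $E$. It suffices to test $E=\Hyp(\cA)$.
\end{cor}
\begin{proof}
Clearly $(V,v)$ is split if and only if $(V\oplus E,v)$ is. Now use Propositions
\ref{prop_homogeneous} and \ref{prop_range}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fundamental Groups with Cyclic Center}
\label{chp_cyclic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The center of $\Gamma$ is a lattice in the center of $G$. So a non-trivial
$\Gamma$ has cyclic center if and only if the center of $\frg$ is a line
$\RR Z$. In this case, for any complement $\frv$,
\begin{equation}
\frg=\frv\oplus\RR Z,\qquad XY=\omega(X,Y)Z\quad(X,Y\in\frv),
\label{eq_heis}
\end{equation}
where $\omega$ is a symplectic form on $\frv$. Let $\dim\frv=2m$. Then
$\Gamma=\ZZ$ if $m=0$, and otherwise $\Gamma$ is a lattice in the Heisenberg group
of dimension $2m+1$.

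%%%
\subsection{The Homogeneity Problem}

\begin{lem}\label{lem_cyclic}
If $\Gamma$ has cyclic center, then every free action is split.
\end{lem}
\begin{proof}
We may assume $\frg\neq0$. By (\ref{eq_free}) there is $\lambda\in V^*$ with
$\lambda(ZV)=0$ and $\lambda(v(Z))=1$. Take $\frv=\ker(\lambda v)$ in
(\ref{eq_heis}). Define $h:V\to\frv$ and $\pi:V\to\frg$ by
\[
\omega(X,h(x))=\lambda(Xx)\quad(X\in\frv),\qquad\pi(x)=h(x)+\lambda(x)Z.
\]
For $Y\in\frg$ we have $h(Yx)=0$, because $XYx\in ZV$. So
$\pi(Yx)=\lambda(Yx)Z=Y\pi(x)$, and $\pi$ is $\cA$-linear. For $X,Y\in\frv$ we have
$\lambda(Xv(Y))=\lambda(v(XY))=\omega(X,Y)$, so $\pi v(Y)=Y$. Also $\pi v(Z)=Z$.
\end{proof}

\begin{lem}\label{lem_noncyclic}
If the center of $\Gamma$ is not cyclic, then there is a standard action which is
not split.
\end{lem}
\begin{proof}
Let $Z,Z'$ be linearly independent central elements of $\frg$. Put
\[
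P=(\frg\oplus\cA/\RR Z)\big/\RR(Z,-Z'),\qquad V=\Hyp(P).
\]
Let $v(X)$ and $y$ be the classes of $(X,0)$ and $(0,1)$ in $P$. Then $v$ is
injective, $ZP=0$, and $Xy=0$ only if $X\in\RR Z$. So $\frt=\RR Z$. The map which
sends the class of $(X,a)$ to $\bar X$ and vanishes on $P^*$ shows that the action
is standard. But $v(Z)=Z'y$, so every $\cA$-linear $\pi:V\to\frg$ satisfies
$\pi v(Z)=Z'\pi(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem_cyclic} and Theorem A, (1) implies (2) and (3). Assume that (1)
fails, and let $(V,v)$ be as in Lemma \ref{lem_noncyclic}. Then $V/\Gamma$ is a
homogeneous manifold which is not split, so (3) fails. As $\Gamma$ acts freely
and properly on $V$, it does so on $V\oplus\Hyp(\cA)$. The quotient is a Clifford
manifold, and by Corollary \ref{cor_bundles} it is not homogeneous. So (2) fails.
\end{proof}

%%%
\subsection{Heisenberg Groups}

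We first recall the modules with abelian holonomy (compare
\cite[Section 3.7]{Wolf_buch}), for arbitrary $\frg$. By a \emph{system} we mean a
linear family $C=(C_X)$ of skew forms on a vector space $T$, indexed by
$X\in\frg/[\frg,\frg]$, whose radicals have zero intersection. Let $E(C)$ be
$T\oplus T^*$ with its natural form, where $X$ vanishes on $T^*$ and maps $x\in T$
to $C_X(x,\cdot)$.

\begin{lem}\label{lem_abelian}
An orthogonal module $E$ annihilated by $[\frg,\frg]$ is isometric to
$E(C)\oplus W$ with $\frg W=0$. The congruence class of the system $C$ and the
signature of $W$ are complete invariants.
\end{lem}
\begin{proof}
The space $U=\frg E$ is totally isotropic, and $U^\perp$ is the common kernel of
all $X\in\frg$. Put $T=E/U^\perp$, $C_X(x,y)=\langle Xx,y\rangle$ and
$W=U^\perp/U$. These data are canonical, and a Witt decomposition with respect to
$U$ gives the isometry.
\end{proof}

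Now let $\frg$ be as in (\ref{eq_heis}). Let $\tau$ be the linear form on $\cA$
with $\tau(Z)=1$ which vanishes on $\RR1\oplus\frv$, and let $\theta$ be a
symplectic form on $\RR^{2r}$. The form $\tau(a^*a')$ on $\cA$ is skew and
non-degenerate. So
\[
F_r=\cA\otimes\RR^{2r},\qquad
\langle a\otimes x,a'\otimes y\rangle=\tau(a^*a')\,\theta(x,y),
\]
is an orthogonal module of signature $(2r(m+1),2r(m+1))$, on which $Z$ has rank
$2r$.

\begin{lem}\label{lem_free}
If $Z$ has rank $2r$ on the orthogonal module $E$, then $E$ is isometric to
$F_r\oplus E_0$ with $ZE_0=0$.
\end{lem}
\begin{proof}
Let $D$ be a complement of $\ker Z$ in $E$. The form
$\theta(x,y)=\langle x,Zy\rangle$ is symplectic on $D$. For $Y\in\frv$ define an
endomorphism $\alpha_Y$ of $D$ by
$\theta(x,\alpha_Yy)=-\frac12\langle x,Yy\rangle$. Choose bases $X_i$ and $Y_i$ of
$\frv$ with $\omega(Y_i,X_j)=\delta_{ij}$, and put
\[
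x'=x+\sum_iX_i\alpha_{Y_i}x\qquad(x\in D).
\]
Then $Y(x'-x)=Z\alpha_Yx$, so
\[
\langle x',Yy'\rangle=\langle x,Yy\rangle+\theta(x,\alpha_Yy)-\theta(y,\alpha_Yx)=0.
\]
Next, define $\alpha$ by $\theta(x,\alpha y)=-\frac12\langle x',y'\rangle$ and put
$x''=x'+Z\alpha x$. Then
\[
\langle x'',y''\rangle=0,\qquad\langle x'',Yy''\rangle=0,\qquad
\langle x'',Zy''\rangle=\theta(x,y).
\]
So $a\otimes x\mapsto ax''$ embeds $F_r$ isometrically in $E$. Comparing ranks
shows that $Z$ vanishes on the orthogonal complement.
\end{proof}

\begin{thm}\label{thm_heisenberg}
Let $\Gamma$ be a lattice in the Heisenberg group of dimension $2m+1\geq3$. The
complete flat homogeneous manifolds with fundamental group $\Gamma$ are
\[
\bigl(Q_b\oplus F_r\oplus E(C)\oplus W\bigr)/\Gamma.
\]
Up to the action of $\Aut(\Gamma)$, they are classified by the following
independent data:
\begin{enumerate}
\item
an arbitrary symmetric form $b$ on $\frg/\RR Z$;
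\item
an integer $r\geq0$;
\item
a congruence class of systems $C$ on a space $T$;
\item
the signature $(p,q)$ of the trivial module $W$.
\end{enumerate}
The signature of the manifold is $(N+p,N+q)$, where
\[
N=(2m+1)+2r(m+1)+\dim T.
\]
Its linear holonomy group is abelian if and only if $r=0$.
\end{thm}
\begin{proof}
Let $b$ be an invariant symmetric form on $\frg$. For $0\neq Y\in\frv$ choose $X$
with $YX=Z$. Then $b(Z,Y)=-b(X,YY)=0$ and $b(Z,Z)=-b(X,YZ)=0$. So $b$ is a form on
$\frg/\RR Z$, and conversely every such form is invariant. Each non-zero submodule
of $\frg$ contains $Z$. Hence $\frm=0$, and $Q_b=\frg\oplus\frg^*$ has signature
$(2m+1,2m+1)$ and is annihilated by $Z$. The theorem now follows from Lemma
\ref{lem_cyclic}, Theorem \ref{thm_split}, and Lemmas \ref{lem_free} and
\ref{lem_abelian}. The summand $E_0$ is unique by Theorem \ref{thm_cancel}.
\end{proof}

\begin{remark}\label{rem_14}
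Two deck transformations of a Clifford manifold whose linear parts do not commute
generate a lattice in the Heisenberg group of dimension $3$, and $r\geq1$ for this
subgroup. So the Witt index is at least $3+4=7$. This recovers the main theorem of
\cite{G1}. Moreover, in dimension $14$ the subgroup acts as on $Q_b\oplus F_1$, so
its action is determined by a symmetric $2\times2$-matrix $b$. The example of
\cite{BG} is the case $b=0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small Betti Number and Small Index}
\label{chp_small}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%
\subsection{First Betti Number $\leq 2$}

If $b_1=\dim\frg/[\frg,\frg]\leq2$, then $\Gamma$ is trivial, $\ZZ$, $\ZZ^2$, or a
lattice in the Heisenberg group of dimension $3$. A system then consists of at
most two skew forms, and its congruence class is given by the real Kronecker
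normal form \cite{thompson}. So Theorem \ref{thm_split}, Lemma \ref{lem_abelian}
and Theorem \ref{thm_heisenberg} list all split manifolds explicitly. By Theorem B
it remains to find the homogeneous actions of $\ZZ^2$ which are not split.

For $j\geq1$ let $B_j$ be the free $\RR[t]/(t^j)$-module on two generators $e,e'$.
Give it the symplectic form $\Omega$ for which $\RR[t]e$ and $\RR[t]e'$ are
isotropic and $\Omega(t^ie,t^le')=\delta_{i+l,j-1}$. Then $t$ is self-adjoint.

\begin{lem}\label{lem_block}
Let $t$ be a nilpotent self-adjoint operator on a symplectic space $(U,\Omega)$.
Assume $u\in U$ satisfies $t^ku=0$ and $t^{k-1}u\notin t^kU$. Then:
\begin{enumerate}
\item
$U$ is an orthogonal sum of blocks $B_j$, and $u$ is the generator $e$ of a block
$B_k$.
\item
For every $z\in\ker t^k$ there is an $\Omega$-skew map $S_1$ which commutes with
$t$ and satisfies $S_1u=z$.
\end{enumerate}
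\end{lem}
\begin{proof}
(1) We have $\Omega(t^ix,x)=0$ for all $x$ and $i$. As $t^kU=(\ker t^k)^\perp$,
there is $u'\in\ker t^k$ with $\Omega(t^{k-1}u,u')\neq0$. Multiplying $u'$ by a
unit of $\RR[t]/(t^k)$, we achieve $\Omega(t^iu,u')=\delta_{i,k-1}$. So $u,u'$
generate a block $B_k$. Its orthogonal complement is decomposed by the same
argument, applied repeatedly to an element of maximal order.

(2) Let $\varphi$ be the $\RR[t]$-linear map with $\varphi u=z$ which vanishes on
$u'$ and on the other blocks. Its $\Omega$-adjoint $\varphi^*$ has image in
$(\ker\varphi)^\perp\subset\RR[t]u'$, so $\varphi^*u=q(t)u'$ for a polynomial $q$.
The $\RR[t]$-linear map $\psi$ with $\psi u=q(t)u'$ which vanishes on $u'$ and on
the other blocks is skew. Put $S_1=\varphi-\varphi^*+\psi$.
\end{proof}

\begin{example}\label{ex_exotic}
Let $X,Y$ be a basis of $\frg=\RR^2$. Choose integers $k\geq1$ and
$m_1,\ldots,m_{k+1}\geq0$, a pseudo-Euclidean space $W$, and $0\neq w_0\in W$. Put
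\[
U=B_k\oplus\bigoplus_{j=1}^{k+1}B_j^{\oplus m_j},\qquad V=U\oplus U'\oplus W.
\]
Here $U'$ is a second copy of $U$. Both copies are totally isotropic and
orthogonal to $W$, and $\langle x,y'\rangle=\Omega(x,y)$ for $x\in U$ and the copy
$y'\in U'$ of $y\in U$. Let $X,Y$ vanish on $U\oplus W$, and set
\[
Yx'=x,\qquad Xx'=tx,\qquad v(Y)=w_0,\qquad v(X)=e,
\]
where $e$ is the generator of the first block $B_k$. This is an action of $\ZZ^2$.
\end{example}

\begin{thm}\label{thm_rank2}
For each line $L\subset\frg=\RR^2$ fix a basis $X,Y$ with $X\in L$. Up to
equivalence, the homogeneous actions of $\ZZ^2$ which are not split are exactly
those of Example \ref{ex_exotic}. The line $L$, the integers
$k,m_1,\ldots,m_{k+1}$, the signature of $W$ and the number
$\langle w_0,w_0\rangle$ are complete invariants.
\end{thm}
\begin{proof}
For any action of $\ZZ^2$, the space $U=\frg V$ is totally isotropic and
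$v(\frg)\subset U^\perp$. The $\cA$-linear maps $V\to\frg$ are the linear maps which
vanish on $U$. So the action is split if and only if $v(\frg)\cap U=0$.

\begin{enumerate}
\item[(i)]
The action in Example \ref{ex_exotic} is therefore not split. We check
(\ref{eq_criterion}). Let $p,w\in V$ and put $u_1=Yp$, $z=Yw$. Then
$v_p(X)=e+tu_1$ and $v_p(Y)=w_0+u_1$. As $t^{k+1}=0$, Lemma \ref{lem_block} applies
to $u=e+tu_1$ and gives $S_1$ with $S_1u=tz=Xw$. Let $S_1$ act on both $U$ and $U'$,
and as zero on $W$. It is then skew and $\cA$-linear. Choose $w_1\in W$ with
$\langle w_0,w_1\rangle=1$, and put
\[
z_1=z-S_1u_1\in U,\qquad S_2x=\langle x,w_1\rangle z_1-\langle x,z_1\rangle w_1.
\]
The map $S_2$ is skew and $\cA$-linear, vanishes on $U$, and takes $w_0$ to $z_1$.
So $S=S_1+S_2$ satisfies (\ref{eq_criterion}).

\item[(ii)]
Conversely, let $(V,v)$ be homogeneous with $v(X)\in U=XV+YV$. Move the origin so
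that $v(X)\in YV$. Every $\cA$-linear $S$ preserves $YV$, so (\ref{eq_criterion})
gives $XV\subset YV$. Hence $U=YV$ and $\ker Y=U^\perp\subset\ker X$. The formulas
\[
\Omega(Yx,Yy)=\langle Yx,y\rangle,\qquad t(Yx)=Xx
\]
now define a symplectic form on $U$ and a self-adjoint operator $t$. Every
$\cA$-linear $S$ preserves $U$ and commutes with $t$. By (\ref{eq_free}),
$v(Y)\notin U$ and $v(X)\notin tU$.

By moving the origin, $u=v(X)$ can be made any element of its coset modulo $tU$.
By the Fitting decomposition of $t$, this coset contains an element annihilated by
a power of $t$. Choose $u$ with $t^ku=0$ and $k$ minimal. Then $k\geq1$, and
$t^{k-1}u\notin t^kU$ by minimality. By (\ref{eq_criterion}), every element of
$tU=XV$ has the form $Su$, so $t^{k+1}=0$. Thus Lemma \ref{lem_block} decomposes
$U$ as in the example. Finally, choose a Witt decomposition
$V=U\oplus U'\oplus W$ with $v(Y)\in W$, and identify $U'$ with $U$ by $Y$.

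\item[(iii)]
The data are invariants: $L=v^{-1}(U)$, the number $k$ is the minimum in (ii), the
$m_j$ are then given by the Jordan form of $t$, $W\cong U^\perp/U$, and
$\langle w_0,w_0\rangle=b(Y,Y)$. They are complete, because by Witt's theorem
$w_0$ is determined by $\langle w_0,w_0\rangle$ up to isometries of $W$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{rem_54}
If $t\neq0$ in Example \ref{ex_exotic}, then $\frt=0$, so the action is not even
standard. The smallest case is $U=B_2$, $W=\RR$, of signature $(5,4)$.
\end{remark}

%%%
\subsection{Witt Index $\leq 3$}

The following theorem was known for Witt index $\leq2$ and for dimension $\leq6$,
see \cite[Section 3.7]{Wolf_buch} and \cite[Section 4]{G1}. The use of the cross
product is taken from \cite{G1}. For a totally isotropic $U\subset V$, identify
$\Lambda^2U$ with the skew maps of $V$ whose image lies in $U$.

\begin{thm}\label{thm_index3}
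Let $V$ have Witt index $\leq3$. Then every complete flat homogeneous manifold
$V/\Gamma$ is standard. The groups $\Gamma$ which occur are exactly the discrete
subgroups of the following groups:
\begin{enumerate}
\item
The maps $x\mapsto x+C(a)x+a$, $a\in U^\perp$. Here $U$ is totally isotropic, and
$C:U^\perp\to\Lambda^2U$ is a linear map which vanishes on $U$.
\item
The maps $x\mapsto x+a\times x+a$, $a\in V$. Here $U$ is totally isotropic of
dimension $3$, and $\langle a\times x,y\rangle=\det(a,x,y)$ for a volume form
$\det$ on $V/U^\perp$.
\end{enumerate}
\end{thm}
\begin{proof}
For a discrete subgroup of one of these groups, $\frg V\subset U$, the module
$\frh$ is trivial, and $v(X)\in U$ implies $X\in\frt$. So $v(X)\mapsto\bar X$
extends to a linear map $V\to\frh$ which vanishes on $U$. Hence the action is
standard, and thus homogeneous.

Conversely, let $(V,v)$ be homogeneous. By Remark \ref{rem_14} the linear holonomy
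is abelian, so $U=\frg V$ is totally isotropic. If $\dim U=3$, fix a volume form on
$T=V/U^\perp$ and define $c_X\in T$ by $\langle Xx,y\rangle=\det(c_X,x,y)$. The
$c_X$ span at least a plane, since these forms have no common radical on $T$.

\begin{enumerate}
\item[(i)]
Let $\Gamma$ be abelian, so that $v(\frg)\subset U^\perp$. We are in case (1) if
$v(X)\in U$ implies $XV=0$. Assume instead that $u=v(X)\in U$ and $XV\neq0$. As $X$
has even rank and $u\notin XV$, we get $\dim U=3$. Then $XV$ is the plane in $U$
orthogonal to $c_X$, and $\langle u,c_X\rangle\neq0$.

A skew $\cA$-linear $S$ acts on $T$, say with trace $\kappa$, and is skew for all
the forms $\det(c_Y,\cdot,\cdot)$. This means $Sc_Y=\kappa c_Y$, so
$\langle Su,c_Y\rangle=-\kappa\langle u,c_Y\rangle$ for all $Y$. If $Su\in XV$, it
follows that $\kappa=0$, and $Su$ is orthogonal to all $c_Y$. Such vectors lie in a
line and cannot fill $XV$. This contradicts (\ref{eq_criterion}).

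\item[(ii)]
Let $X_1X_2\neq0$ for two elements $1+X_1$, $1+X_2$ of $\Gamma$. By Theorem
\ref{thm_heisenberg}, applied to the group they generate, $X_1V+X_2V$ has dimension
$\geq3$. So $\dim U=3$. Let $a_X\in T$ be the class of $v(X)$. From
$Xv(Y)=-Yv(X)$ we get
\[
c_X\wedge a_Y=-c_Y\wedge a_X\qquad(X,Y\in\frg),
\]
and this bivector is non-zero for $X=X_1$, $Y=X_2$. Taking $X=Y$ shows that
$c_{X_i}=\alpha_ia_{X_i}$. Hence $a_{X_1},a_{X_2}$ are linearly independent and
$\alpha_1=\alpha_2=\alpha\neq0$. For every $Y$ we now have
$(c_Y-\alpha a_Y)\wedge a_{X_i}=0$ for $i=1,2$, so $c_Y=\alpha a_Y$. After rescaling
the volume form we are in case (2).\qedhere
\end{enumerate}
\end{proof}

By Remark \ref{rem_54}, the bound $3$ in this theorem is sharp.

\end{document}
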